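\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle#2|}
\newcommand{\ox}{\otimes}
\newcommand{\dg}{\dagger}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{Nonlocal unitary operators of any Schmidt rank\\ as products of controlled unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bipartite unitaries of Schmidt rank three are controlled unitaries, but the known bounds on their entanglement cost grow with the dimension. We show that five ebits implement every such unitary exactly. More generally, with local ancillas, every bipartite unitary of Schmidt rank $r$ is a product of $O(\sqrt r)$ controlled unitaries with $O(r)$ terms each, and it can be implemented with $O(\sqrt r\log r)$ ebits and classical bits. We further show that a power of $r$ is unavoidable: for an explicit unitary of Schmidt rank $r$, any exact protocol with $k$ rounds and $E$ ebits has $kE^2=\Omega(r)$. We also give a unitary of Schmidt rank three on the $4\times2$ system whose cost exceeds $\log_23$ ebits, however many rounds are allowed. The two results on Schmidt rank three answer questions of Chen and Yu.
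\end{abstract}

\section{Introduction}

Two distant parties can apply a joint unitary $U$ by local operations and classical communication (LOCC) if they share enough entanglement. A basic measure of how nonlocal $U$ is, is its \textit{Schmidt rank} $r$, the least number of product operators that sum to $U$. The shared state must have Schmidt rank at least $r$ \cite{ygc10,sg11}. It is natural to ask whether, conversely, a small Schmidt rank forces $U$ to have a simple form and a cheap implementation.

The simplest form is that of a \textit{controlled unitary} $\sum_{j=1}^mP_j\ox V_j$, which can be implemented with $\log_2m$ ebits \cite{ygc10}. Cohen and Yu showed that every unitary of Schmidt rank two is locally equivalent to one with $m=2$ \cite{cy13}. Chen and Yu proved that unitaries of Schmidt rank three on the $d_A\times d_B$ system are controlled, first for $d_A\le3$ \cite{cy14} and then in all dimensions \cite{cy14b}. In this case $m$ is unbounded. The best bound on the cost that we know of is
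\begin{equation}\label{eq:old}
\log_2\min\{d_A,\ d_B^2,\ 4\lfloor d_B/2\rfloor+2\}
\end{equation}
ebits, where $A$ is the controlling side \cite{cy16}. The same authors asked whether a constant suffices \cite{cy16}, and whether more than $\log_23$ ebits are ever needed \cite{cy14,cy14b}. From Schmidt rank four on, a unitary need not be controlled. Bounds in terms of $r$ alone are known for special families, such as $8r-8$ ebits for permutation unitaries \cite{cy16} and $\log_2r$ ebits for Clifford unitaries, see \cite{mwhm26}.

In this paper we remove both the dependence on the dimension and the restriction on the rank. Theorem \ref{thm:three} replaces \eqref{eq:old} by five ebits. Theorem \ref{thm:main} writes any unitary of Schmidt rank $r$, with local ancillas, as a product of at most $4\pi\sqrt r+8$ controlled unitaries with $2r+4$ terms each, and implements it with $O(\sqrt r\log r)$ ebits. For large $r$ this also improves the bound for permutation unitaries. We then turn to lower bounds. Theorem \ref{thm:log3} shows that $\log_23$ ebits do not suffice for Schmidt rank three, already in the dimensions proposed in \cite{cy14}. Theorem \ref{thm:lower} and Corollary \ref{cr:poly} show that the total number of ebits and classical bits can be $\Omega(r^{1/3})$, which is exponentially larger than $\log_2r$.

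These results have counterparts in communication complexity. A sign matrix of rank $r$ defines a diagonal unitary of Schmidt rank $r$. For this family the cost $O(\sqrt r\log r)$ follows from Lovett's bound for the log-rank problem \cite{lovett}, and $O(\sqrt r)$ from that of Sudakov and Tomon \cite{st}. Quantum communication can be polynomially large in the \textit{approximate} rank of a sign matrix \cite{abt,sw}, but the approximating matrices there do not define unitaries. Our protocols use oblivious amplitude amplification \cite{bhmt,bccks}. Feng \textit{et al} applied this tool to distributed simulation, at a cost governed by a given expansion into unitaries \cite{feng}. Our contribution is to obtain, from the rank alone, an expansion for which $O(\sqrt r)$ steps suffice.

Sec.~\ref{sec:pre} fixes the model and states the questions. Sec.~\ref{sec:upper} contains the decomposition and the upper bounds, and Sec.~\ref{sec:lower} the lower bounds. Sec.~\ref{sec:con} lists what remains open.

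\section{Preliminaries}\label{sec:pre}

Alice and Bob hold the spaces $\cH_A$ and $\cH_B$. All spaces are finite-dimensional, $\tau$ is the trace divided by the dimension, and entropies are in bits. We write $\ket{\Psi_m}=m^{-1/2}\sum_{i=1}^m\ket{ii}$, and $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices. If $U=\sum_{j=1}^rA_j\ox B_j$ has Schmidt rank $r$, the span of the $B_j$ depends only on $U$ and is called the \textit{$B$ space} of $U$. A \textit{controlled unitary with $m$ terms} is, up to local unitaries before and after it and an exchange of the parties, an operator $\sum_{j=1}^mP_j\ox V_j$. Here the $V_j$ are unitary and the $P_j$ are projectors that sum to $I$.

A \textit{protocol} uses a shared pure state and finitely many rounds. In each round one party performs a local measurement with finitely many outcomes and sends a classical message. The parties take turns, and local operations may follow the last round. The protocol \textit{implements} $U$ if the resulting channel is exactly $\rho\mapsto U\rho U^\dg$. It uses $E$ ebits if the shared state has entanglement entropy $E$. As in \cite{cy16}, the \textit{entanglement cost} $E_c(U)$ is the infimum of $E$ over all protocols implementing $U$.

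\begin{question}\label{q}
(i) Is $E_c(U)$ bounded by a function of the Schmidt rank of $U$?\\
(ii) Is there a unitary of Schmidt rank three with $E_c(U)>\log_23$?
\end{question}

Part (i) was posed for rank three in \cite{cy16}, and part (ii) in \cite{cy14}. We shall use two lemmas. The first is amplitude amplification \cite{bhmt,bccks}.

\begin{lemma}\label{le:amp}
Let $X,Y$ be isometries with $Y^\dg X=(\sin\vartheta)I$, where $\vartheta=\pi/(2N)$ and $N\ge3$ is odd. Then
\[
\big[(2XX^\dg-I)(I-2YY^\dg)\big]^{(N-1)/2}X=Y.
\]
\end{lemma}
\begin{proof}
We have $X=Y\sin\vartheta+Z\cos\vartheta$ for an isometry $Z$ with $Y^\dg Z=0$. The operator in square brackets sends $Y\sin\varphi+Z\cos\varphi$ to the same expression with angle $\varphi+2\vartheta$. The final angle is $N\vartheta=\pi/2$.
\end{proof}

The second is a matrix form of the determinant argument of Kiefer and Wolfowitz \cite{kw}.

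\begin{lemma}\label{le:det}
For any $r$-dimensional space of operators on $\cH_B$ there is a state $\rho$ such that $\tr(\rho B^\dg B')$ is an inner product on this space, and every orthonormal basis satisfies $\sum_{j=1}^rB_j^\dg B_j\le rI$.
\end{lemma}
\begin{proof}
For a basis $\{B_j\}$ let $G(\rho)_{jl}=\tr(\rho B_j^\dg B_l)$, and choose a state $\rho$ maximizing $\det G(\rho)$. The maximum is positive, as the maximally mixed state shows. A change of basis multiplies the determinant by a positive constant, so we may take any basis with $G(\rho)=I$. For a state $\rho'$, the derivative of $\det G((1-s)\rho+s\rho')$ at $s=0$ is $\tr G(\rho')-r$, and it cannot be positive. Hence $\tr(\rho'\sum_jB_j^\dg B_j)\le r$ for all $\rho'$.
\end{proof}

\section{Answering Question \ref{q} (i) for every Schmidt rank}\label{sec:upper}

We begin with Schmidt rank three, where one step of amplification is enough.

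\begin{theorem}\label{thm:three}
Any bipartite unitary of Schmidt rank three can be implemented in three rounds with five Bell pairs.
\end{theorem}
\begin{proof}
By \cite{cy14b}, every bipartite unitary of Schmidt rank three is a controlled unitary. So we may assume $U=\sum_x\proj x\ox V_x$. Apply Lemma \ref{le:det} to the $B$ space and write $V_x=\sum_{j=1}^3a_{xj}B_j$ in an orthonormal basis. Then $\sum_j|a_{xj}|^2=\tr(\rho V_x^\dg V_x)=1$. Put $B_0=(4I-\sum_{j=1}^3B_j^\dg B_j)^{1/2}$. With a four-dimensional register $C$, define
\[
\ket{v_x}=\sum_{j=1}^3a_{xj}^*\ket j,\qquad
X=\frac12\sum_{j=0}^3\ket j\ox B_j,\qquad
Y_x=\ket{v_x}\ox V_x .
\]
Both $X$ and $Y_x$ are isometries, and $Y_x^\dg X=I/2$. Since $V_x$ is unitary, $Y_xY_x^\dg=\proj{v_x}\ox I$.

Bob applies $X$ and teleports $C$ to Alice. She applies $I-2\proj{v_x}$, controlled by $x$, and teleports $C$ back. Bob applies $2XX^\dg-I$. By Lemma \ref{le:amp} with $N=3$, they have used four Bell pairs to perform
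\[
\ket x\ket\psi\mapsto\ket x\ket{v_x}_C\,V_x\ket\psi .
\]

It remains to erase $\ket{v_x}$ coherently. Any span of two linearly independent square matrices contains a nonzero singular matrix. So there is a unit vector $\eta$ annihilated by a nonzero element of the $B$ space. The $3\times3$ matrix $G_{jl}=\bra\eta B_l^\dg B_j\ket\eta$ is then positive semidefinite and singular, and
\[
\bra{v_x}G\ket{v_x}=\|V_x\eta\|^2=1\quad\text{for all }x.
\]
The positive operators $G_1=G/\|G\|$ and $G_2=I_3-G_1$ both have rank at most two. Bob measures $C$, whose state lies in the span of $\ket1,\ket2,\ket3$, with Kraus operators $G_1^{1/2}$ and $G_2^{1/2}$. The probability $p_i=\bra{v_x}G_i\ket{v_x}$ of outcome $i$ does not depend on $x$. The remaining state $p_i^{-1/2}G_i^{1/2}\ket{v_x}$ lies in a two-dimensional space determined by $i$. Bob sends $i$ and teleports this state with the fifth pair. Alice maps it to $\ket0$ by a unitary controlled by $x$. The operator applied to the data is $\sqrt{p_i}\,U$.
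\end{proof}

The SWAP gate shows that for $r\ge4$ there may be no controlling side. The next lemma takes its place. It divides $U$ into a part in which Bob can act first and a part in which Alice can act first. Splittings of this row and column type are familiar from the Grothendieck theorem for operator spaces \cite{ps}.

\begin{lemma}\label{le:split}
Any unitary of Schmidt rank $r$ has an expansion $U=\sum_{j=1}^rA_j\ox B_j$ and a partition $\{1,\dots,r\}=J\cup J'$ such that
\[
\sum_{j\in J}A_jA_j^\dg\le I,\quad \sum_{j\in J}B_j^\dg B_j\le rI,\qquad
\sum_{j\in J'}A_j^\dg A_j\le I,\quad \sum_{j\in J'}B_jB_j^\dg\le rI .
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{le:det} to the $B$ space and to the space of its adjoints, obtaining states $\rho$ and $\rho'$. Two inner products can be diagonalized simultaneously. So there is a basis of the $B$ space with
\[
\tr(\rho B_j^\dg B_l)=\delta_{jl},\qquad \tr(\rho'B_jB_l^\dg)=\lambda_j\delta_{jl},\qquad\lambda_j>0 .
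\]
Lemma \ref{le:det} gives $\sum_jB_j^\dg B_j\le rI$ and $\sum_j\lambda_j^{-1}B_jB_j^\dg\le rI$. Expand $U$ in this basis. Taking the partial trace of $U^\dg U=I$ against $\rho$, and of $UU^\dg=I$ against $\rho'$, gives $\sum_jA_j^\dg A_j=I$ and $\sum_j\lambda_jA_jA_j^\dg=I$. The assertion follows with $J=\{j:\lambda_j\ge1\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $U$ be a bipartite unitary of Schmidt rank $r$, in any dimensions.\\
(i) With local ancillas that start and end in $\ket0$, $U$ is a product of at most $4\pi\sqrt r+8$ controlled unitaries with $2r+4$ terms each.\\
(ii) $U$ can be implemented with a maximally entangled state of at most $(2\pi\sqrt r+4)\log_2(2r+4)$ ebits, and twice as many classical bits.
\end{theorem}
\begin{proof}
Take the expansion in Lemma \ref{le:split}. Let $C$ be a register of dimension $2r+4$ with basis $\ket0,\dots,\ket r,\ket{0'},\dots,\ket{r'},\ket u,\ket v$. The bounds on the $B_j$ allow us to choose operators $G,G'$ on $\cH_B$ such that
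\begin{align*}
L&=\frac1{\sqrt2}\ket0\ox I+\frac1{\sqrt{2r}}\sum_{j\in J}\ket j\ox B_j+\ket u\ox G,\\
L'&=\frac1{\sqrt2}\ket0\ox I+\frac1{\sqrt{2r}}\sum_{j\in J'}\ket j\ox B_j^\dg+\ket v\ox G'
\end{align*}
are isometries from $\cH_B$ to $\cH_C\ox\cH_B$. On $\cH_A\ox{\rm span}\{\ket0,\dots,\ket r\}$ define
\[
K=\sum_{j\in J}A_j\ox\ketbra0j+\sum_{j\in J'}A_j\ox\ketbra j0 .
\]
Each of the two sums has norm at most one, by the bounds on the $A_j$. They have orthogonal supports and orthogonal ranges, so $\|K\|\le1$. Multiplying out, with identity factors suppressed, gives $L'^\dg KL=U/(2\sqrt r)$.

Let $N$ be the least odd integer with $N\ge\pi\sqrt r$, and let $\vartheta=\pi/(2N)$. Then $2\sqrt r\sin\vartheta\le1$. Using the primed basis vectors, dilate the contraction $(2\sqrt r\sin\vartheta)K$ to a unitary $M$ on $\cH_A\ox\cH_C$ that acts as the identity on $\cH_A\ox{\rm span}\{\ket u,\ket v\}$. Then $L'^\dg ML=(\sin\vartheta)U$. Apply Lemma \ref{le:amp} to $X=ML$ and $Y=L'U$. Since $YY^\dg=L'L'^\dg$, we obtain
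\begin{equation}\label{eq:product}
\big[M(2LL^\dg-I)M^\dg(I-2L'L'^\dg)\big]^{(N-1)/2}ML=L'U .
\end{equation}
When Bob holds $C$, he can apply $L$ and the two reflections, and at the end he can undo $L'$. When Alice holds $C$, she can apply $M$ or $M^\dg$, which occur $N$ times in all. So \eqref{eq:product} implements $U$ by local unitaries and $2N\le2\pi\sqrt r+4$ transfers of $C$.

Teleporting $C$ each time proves (ii). Alternatively, $C$ can be moved into a blank register of the other party by the two steps $\ket c\ket0\mapsto\ket c\ket c\mapsto\ket0\ket c$. These are a controlled addition and a controlled subtraction modulo $2r+4$. Absorbing the local unitaries into them proves (i).
\end{proof}

\section{Lower bounds for nonlocal unitary operators}\label{sec:lower}

A unitary of Schmidt rank $r$ creates at most $\log_2r$ ebits from a product state. For $r=2$, and for Clifford unitaries, this amount also suffices to implement it. In this section we show that this fails for $r=3$. We then show that for large $r$ the gap is exponential once rounds or classical bits are counted.

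\subsection{Entanglement cost of a unitary of Schmidt rank three}

Label a basis of Alice's four-dimensional space by the vectors $s\in\{\pm1\}^3$ with $s_1s_2s_3=1$. Put $S_l=\sum_ss_l\proj s$ and
\begin{equation}\label{eq:W}
W=\frac1{\sqrt3}\sum_{l=1}^3S_l\ox\sigma_l
=\sum_s\proj s\ox\frac{s_1\sigma_1+s_2\sigma_2+s_3\sigma_3}{\sqrt3}.
\end{equation}
This is a controlled unitary with four terms and Schmidt rank three on the $4\times2$ system.

\begin{theorem}\label{thm:log3}
$E_c(W)>\log_23$.
\end{theorem}

Since $E_c$ is an infimum, we have to exclude limits of protocols. Necessary conditions for such limits are given in \cite{kkb,cohen}. We use instead a separately convex function, following the treatment of bi-martingales by Aumann and Hart \cite{ah}.

\begin{proof}
Suppose that for every $\delta>0$ some protocol implements $W$ with at most $\log_23+\delta$ ebits. Let $p_1\ge p_2\ge\cdots$ be the squared Schmidt coefficients of its resource. Acting on halves of two local maximally entangled states, $W$ creates $\ket{\Psi_3}$ up to local isometries. Deterministic LOCC conversion of pure states cannot decrease the largest Schmidt coefficient \cite{nielsen}, so $p_1\le1/3$. Also $p_i\le1/4$ for $i\ge4$. Hence
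\[
\delta\ge\sum_ip_i\log_2\frac1{3p_i}\ge\Big(\log_2\frac43\Big)\sum_{i\ge4}p_i .
\]
In its Schmidt basis, the resource has overlap $\sum_{i\le3}\sqrt{p_i/3}\ge\sum_{i\le3}p_i$ with $\ket{\Psi_3}$, and this tends to one as $\delta\to0$. Running the same protocols on $\ket{\Psi_3}$ therefore gives channels that converge to conjugation by $W$. We show that this is impossible.

We first describe the branches of such a protocol. We may assume that all outcomes are announced and that all ancillas are measured completely at the end. Each node of the protocol tree has an accumulated Kraus operator $\sqrt\mu\,F\ox G$. Here $F$ acts on Alice's input and her qutrit, $G$ acts on Bob's input and his qutrit, and we normalize by $\tau(F^\dg F)=\tau(G^\dg G)=1$. The weights $\mu$ of the leaves sum to one, and we write $\mathbb E$ for the corresponding average. Let $F=\sum_{i=1}^3F_i\ox\bra i$ and $G=\sum_{i=1}^3G_i\ox\bra i$, so that $\sum_i\tau(F_i^\dg F_i)=\sum_i\tau(G_i^\dg G_i)=3$. A leaf applies $\sqrt\mu\,K$ to the data, where $K=3^{-1/2}\sum_iF_i\ox G_i$. Put
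\[
z=\tau(W^\dg K)=\frac13\sum_{i,l}\tau(S_lF_i)\,\tau(\sigma_lG_i),\qquad
d=(1-|z|^2)+\big(\tau(K^\dg K)-|z|^2\big).
\]
Both summands of $d$ are nonnegative, by the Bessel and Cauchy--Schwarz inequalities. Trace preservation gives $\mathbb E\,\tau(K^\dg K)=1$, and convergence of the channels gives $\mathbb E|z|^2\to1$. So $\mathbb E\,d\to0$.

Suppose $d=0$. Then $|z|=1$ forces $F_i=\sum_lg_{il}S_l$ and $G_i=\omega\sum_lg_{il}^*\sigma_l$, where $|\omega|=1$ and $\tr g^\dg g=3$. Moreover $K$ is proportional to $W$, so the matrix $g$ is unitary.

To every node attach the triples $P=(P_1,P_2,P_3)$ of Hermitian and $Q=(Q_1,Q_2,Q_3)$ of anti-Hermitian $3\times3$ matrices given by
\[
(P_l)_{ab}=\tau(S_lF_b^\dg F_a),\qquad (Q_l)_{ab}=-i\,\tau(\sigma_lG_a^\dg G_b).
\]
They are linear in $F^\dg F$ and $G^\dg G$, respectively, and they vanish at the root. When Alice measures, $Q$ is unchanged and $P$ is the $\mu$-weighted average of its values at the children. The same holds for Bob with $P$ and $Q$ exchanged. Therefore any function $\Theta$ that is convex in $P$ and in $Q$ separately satisfies
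\begin{equation}\label{eq:jensen}
\Theta(0,0)\le\mathbb E\,\Theta(P,Q).
\end{equation}
At a leaf with $d=0$ and $g=I$ we have
\begin{equation}\label{eq:PQ}
P_1=\ketbra23+\ketbra32,\qquad Q_1=\ketbra23-\ketbra32,
\end{equation}
and the other matrices follow by cyclic permutation of $1,2,3$. A general $g$ conjugates all six matrices. So $d=0$ implies that $(P,Q)$ lies in the compact unitary orbit $\cM$ of the point \eqref{eq:PQ}.

We now construct $\Theta$. With the Hilbert--Schmidt norm and a sum over cyclic permutations, let
\[
\Theta_0=\sum_{\rm cyc}\Big(\|2P_1Q_2-P_3+Q_3\|^2+\|2P_2Q_1+P_3+Q_3\|^2\Big).
\]
This function is separately convex and invariant under unitary conjugation. It vanishes at the origin. It also vanishes on $\cM$, because \eqref{eq:PQ} gives $P_1Q_2=\ketbra21$ and $P_2Q_1=-\ketbra12$.

We claim that its Hessians in $P$ and in $Q$ are positive definite on $\cM$. It suffices to check the point \eqref{eq:PQ}. A null direction $\dot P$ satisfies $\dot P_3=2\dot P_1Q_2=-2\dot P_2Q_1$ and the cyclic equations. So $\dot P_3$ annihilates $\ket2$ and $\ket1$, and by Hermiticity and symmetry $\dot P_l=c_l\proj l$. Then $c_3\proj3=-2c_1\ketbra13$, and cyclically, whence $\dot P=0$. A null direction $\dot Q$ satisfies $\dot Q_3=-2P_1\dot Q_2=-2P_2\dot Q_1$. So the range of $\dot Q_3$ is orthogonal to $\ket1$ and $\ket2$, and $\dot Q_l=c_l\proj l$. Then $c_3\proj3=-2c_2\ketbra32$, and cyclically, whence $\dot Q=0$. This proves the claim.

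Choose a smooth function $\beta$ that equals one on $\cM$, vanishes at the origin, and has compact support inside the open set where both Hessians are positive definite. For small $\epsilon>0$, the function $\Theta=\Theta_0-\epsilon\beta$ is still separately convex. It is zero at the origin and equals $-\epsilon$ whenever $d=0$. The normalized pairs $(F,G)$ at the leaves lie in a compact set that does not depend on the protocol. So there is a constant $c$ with $\Theta\le-\epsilon/2+c\,d$ on this set. Now \eqref{eq:jensen} gives $c\,\mathbb E\,d\ge\epsilon/2$, contradicting $\mathbb E\,d\to0$.
\end{proof}

\subsection{Entanglement and rounds for large Schmidt rank}

Let each party hold $n\ge2$ qubits, and label Alice's basis by $x\in\{\pm1\}^n$. The matrices $\gamma_j=\sigma_3^{\ox(j-1)}\ox\sigma_1\ox I_2^{\ox(n-j)}$ are real and symmetric, anticommute, and square to $I$. Hence
\begin{equation}\label{eq:Un}
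U_n=\frac1{\sqrt2}\sum_x\proj x\ox\Big(I+\frac i{\sqrt n}\sum_{j=1}^nx_j\gamma_j\Big)
\end{equation}
is unitary, and it has Schmidt rank $n+1$.

To bound its cost we need a quantity that one message cannot change by much. Let $\psi$ be a bipartite unit vector. Let $P$ be a projector of Alice with $\|P\psi\|^2=1/2$, and let $y$ be a traceless Hermitian unitary of Bob with $\bra\psi y\ket\psi=0$. Denote by $\chi$ the mutual information between the outcome of measuring $P$ and Bob's system. Denote by $\kappa$ the mutual information between the outcome of measuring $y$ and Alice's system. Put $\phi=\sqrt2P\psi$, let $\alpha$ be Alice's reduced state of $\phi$, and let $\beta$ be Bob's reduced state of $\psi$. With the convention $0/0=0$, define for $t>0$
\begin{equation}\label{eq:f}
T_t=\frac{\alpha\ox I}{t\,\alpha\ox I+I\ox\beta},\qquad
f=\int_1^2{\rm Im}\,\bra\phi T_t\,y\ket\phi\,dt .
\end{equation}
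The operator $T_t$ is a resolvent of a relative modular operator. Its monotonicity and its relation to relative entropy are standard \cite{petz}, and we derive below the forms that we need.

\begin{lemma}\label{le:message}
(i) The numbers $f,\chi,\kappa$ are unchanged by local isometries that do not act on the registers carrying $P$ and $y$. Also $f$ is unchanged when $\psi$ is tensored with a bipartite pure state.\\
(ii) Suppose a register on which $P$ acts trivially passes from Alice to Bob. If primes denote the values after the transfer, then
\[
|f'-f|^2\le3(\ln2)\,(\chi'-\chi)\,\kappa .
\]
\end{lemma}
\begin{proof}
(i) Local isometries preserve $\chi$ and $\kappa$, and they intertwine the old and new operators $T_t$. If we append $\sum_i\sqrt{p_i}\ket{ii}$, then on the sector $\ket{ii}$ the numerator and the denominator of $T_t$ are both multiplied by $p_i$. So $f$ is unchanged.

(ii) For every vector $w$ we have
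\begin{equation}\label{eq:var}
\bra wT_t\ket w=\max_b\big\{2\,{\rm Re}\,\bra wb\ket\phi-t\|b\phi\|^2-\|b^\dg\psi\|^2\big\},
\end{equation}
where $b$ runs over all operators of Bob. To see this, take a Schmidt decomposition $\phi=\sum_a\sqrt{\alpha_a}\ket a\ket{\phi_a}$ and write $\beta=\sum_c\beta_c\proj c$. We may take $b$ to vanish on the complement of the $\phi_a$. With $b_{ca}=\bra cb\ket{\phi_a}$, the expression in braces is
\[
\sum_{a,c}\Big(2\sqrt{\alpha_a}\,{\rm Re}(w_{ac}^*b_{ca})-(t\alpha_a+\beta_c)|b_{ca}|^2\Big),
\]
and maximizing term by term gives \eqref{eq:var}. The transfer leaves the vectors fixed and enlarges the set of operators $b$. Hence $\Delta_t=T_t'-T_t\ge0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|f'-f|^2\le\int_1^2\bra\phi\Delta_t\ket\phi\,dt\ \int_1^2\bra\phi y\Delta_ty\ket\phi\,dt .
\end{equation}

We bound the first factor. Let $\rho_+$ and $\rho_-$ be Bob's states conditioned on $P$ and $I-P$, so that $\beta=(\rho_++\rho_-)/2$. With $D$ the relative entropy,
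\[
\int_0^\infty\Big(\bra\phi T_t\ket\phi-\frac1{1+t}\Big)dt
=\sum_{a,c}\alpha_a|\langle c|\phi_a\rangle|^2\ln\frac{\alpha_a}{\beta_c}
=(\ln2)\,D(\rho_+\|\beta).
\]
We have $2\chi=D(\rho_+\|\beta)+D(\rho_-\|\beta)$, and neither term decreases in the transfer. So the first factor in \eqref{eq:cs} is at most $2(\ln2)(\chi'-\chi)$.

For the second factor, identify $y$ with $\sigma_3$ on a qubit of Bob, and write $\psi=(\ket0\psi_0+\ket1\psi_1)/\sqrt2$. Let $\omega_0,\omega_1$ be Alice's reduced states of $\psi_0,\psi_1$, and let $F=\|\sqrt{\omega_0}\sqrt{\omega_1}\|_1$. The accessible information of two equiprobable states is at least $1-F$ \cite{fg}, so the Holevo bound gives $1-F\le\kappa$. By Uhlmann's theorem, some unitary $V$ on the rest of Bob's system has $\bra{\psi_1}V\ket{\psi_0}=F$. The projector
\[
\Pi=\tfrac12\big(I-\ketbra10\ox V-\ketbra01\ox V^\dg\big)
\]
satisfies $(I-\Pi)y=y\Pi$ and $\|\Pi\psi\|^2=(1-F)/2$. It commutes with $P$, so $\|\Pi\phi\|^2\le1-F$. Take $w=y\phi$ and $b=y(I-\Pi)/t$ in \eqref{eq:var}. Then $b^\dg=y\Pi/t$, and for $t\ge1$ we get
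\[
\bra\phi yT_ty\ket\phi\ge\frac1t-\frac{\|\Pi\phi\|^2}t-\frac{\|\Pi\psi\|^2}{t^2}\ge\frac1t-\frac32\kappa .
\]
Since $T_t'\le I/t$, the second factor in \eqref{eq:cs} is at most $3\kappa/2$.
\end{proof}

We apply the lemma to each coordinate $j$ and add the results by the chain rule. This way of accounting comes from quantum information complexity \cite{jrs,touchette}.

\begin{theorem}\label{thm:lower}
Any protocol that implements $U_n$ with $k$ rounds and $E$ ebits satisfies $kE^2\ge n/4200$.
\end{theorem}
\begin{proof}
Purify the protocol. Each round then consists of a local isometry and the transfer of a message register, and both parties keep a copy of every message. Since the implemented channel is unitary, the overall isometry applies $U_n$ to the data and leaves all other registers in a fixed pure state. In particular the transcript is independent of the input and of any reference system.

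Give Alice the input $2^{-n/2}\sum_x\ket x\ket x$, where the second factor is a reference register $X$ that she holds. Give Bob the input $\Omega=\ket{\Psi_{2^n}}$, where the second factor is a reference register $R$ that he holds. The protocol does not act on $X$ or $R$. Let $\sA_m$ and $\sB_m$ be everything that Alice and Bob hold after $m$ rounds, and let $\Lambda_m$ be the transcript so far. In entropic expressions $X$ stands for the outcome of measuring this register.

For each $j$ and each value $z$ of $(x_1,\dots,x_{j-1})$, let $\psi$ be the global state conditioned on $z$. Let $P$ be the projector onto $x_j=1$ in $X$, and let $y$ be $\gamma_j$ acting on $R$. This defines numbers $f_m^{jz}$, $\chi_m^{jz}$ and $\kappa_m^{jz}$ for $m=0,\dots,k$. We write $\mathbb E_z$ for the uniform average over $z$, and prove three estimates.

First we claim that
\begin{equation}\label{eq:chi}
\sum_{m=1}^k\sum_{j=1}^n\mathbb E_z\,|\chi_m^{jz}-\chi_{m-1}^{jz}|\le2E .
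\end{equation}
By the chain rule, $\sum_j\mathbb E_z\chi_m^{jz}=I(X:\sB_m)$. All the terms are nondecreasing when Alice sends, and all are nonincreasing when Bob sends. So the left side of \eqref{eq:chi} is the total variation of $I(X:\sB_m)$. If Alice sends $M$ in round $m$, the increase is
\[
I(X:M|\sB_{m-1})\le I(M:X|\Lambda_{m-1})+I(M:\sB_{m-1}|X\Lambda_{m-1}).
\]
The first term is zero. The second is $S(\sB_{m-1}|X\Lambda_{m-1})-S(\sB_m|X\Lambda_m)$. Given $X$ and $\Lambda_m$ the global state is pure, so $S(\sB_m|X\Lambda_m)$ is its average entanglement. This starts at $E$, is nonnegative, and does not increase in any round. Thus the increases of $I(X:\sB_m)$ sum to at most $E$. So do the decreases, because $I(X:\sB_m)$ starts at zero and stays nonnegative. This proves \eqref{eq:chi}.

Next we claim that for every $m$,
\begin{equation}\label{eq:kappa}
\sum_{j=1}^n\mathbb E_z\,\kappa_m^{jz}\le2E .
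\end{equation}
Let $Y_j$ be the outcome of measuring $\gamma_j$ on $R$, and omit the index $m$. Alice can measure $z$ locally, so $\mathbb E_z\kappa^{jz}\le I(Y_j:\sA)$. Take independent uniform signs $Z=(Z_1,\dots,Z_n)$, apply $\sigma_3$ to the $j$-th qubit of $R$ when $Z_j=-1$, and call the result $R'$. Conjugation by this operator changes the sign of $\gamma_j$ and fixes the other $\gamma_l$. So measuring $\gamma_j$ on $R'$ yields $Y_jZ_j$, and $I(Y_j:\sA)=I(Z_j:Y_jZ_j,\sA)\le I(Z_j:R'\sA)$. Since the $Z_j$ are independent and $S(R)=n$,
\[
\sum_jI(Y_j:\sA)\le I(Z:R'\sA)=S(R'\sA)-S(R\sA)\le I(R:\sA).
\]
The transcript is independent of $R$, so $I(R:\sA)=I(R:\sA|\Lambda)\le2S(\sA|\Lambda)$. The last entropy is again an average entanglement, and it is at most $E$. This proves \eqref{eq:kappa}.

Third we claim that
\begin{equation}\label{eq:progress}
f_0^{jz}=0,\qquad |f_k^{jz}|\ge\frac1{2\sqrt n}\ln\frac{35}{32}.
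\end{equation}
Initially $\phi$ and $\psi$ have the same reduced state on Bob's side. Then $T_t\phi=\phi/(1+t)$, and so $f=0$. At the end, Lemma \ref{le:message} (i) allows us to evaluate $f$ on the ideal output of $U_n$. Put $\theta=n^{-1/2}$, $\gamma_0=I$ and $e_l=(\gamma_l\ox I_R)\Omega$. The vectors $e_0,\dots,e_n$ are orthonormal. The number $\bra{e_l}y\ket{e_{l'}}=\tau(\gamma_l\gamma_{l'}\gamma_j)$ is one if $\{l,l'\}=\{0,j\}$ and zero otherwise. With $g=e_0+i\theta\sum_{l<j}z_le_l$, Eq.~\eqref{eq:Un} gives
\[
\phi=\frac1{\sqrt2}\Big(u_0\ox(g+i\theta e_j)+i\theta\sum_{l>j}u_l\ox e_l\Big),\qquad
\beta=\frac12\proj g+\frac1{2n}\sum_{l\ge j}\proj{e_l}.
\]
Here $u_0$ is the uniform superposition of the vectors $\ket x\ket x$ with prefix $(z,1)$, and $u_l$ is the same superposition with signs $x_l$. These vectors are orthonormal eigenvectors of $\alpha$, with eigenvalue $(n+j)/(2n)$ for $u_0$ and $1/(2n)$ for $u_l$. Let $s=1/(n+j)$. Then $u_0\ox g$, $u_0\ox e_j$ and $u_l\ox e_l$ are eigenvectors of $T_t$, with eigenvalues $1/(t+1-s)$, $1/(t+s)$ and $1/(t+1)$. Only the cross terms of the first two vectors contribute to $\bra\phi T_ty\ket\phi$, and we obtain
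\[
|f_k^{jz}|=\frac\theta2\int_1^2\Big(\frac1{t+s}-\frac1{t+1-s}\Big)dt .
\]
The integral decreases with $s$ and equals $\ln(35/32)$ at $s=1/3$. Since $s\le1/3$, this proves \eqref{eq:progress}.

Finally we apply Lemma \ref{le:message} (ii) to every round, reading it backwards when Bob is the sender. Let $m^*=m-1$ if Alice sends in round $m$, and $m^*=m$ otherwise. By \eqref{eq:chi}--\eqref{eq:progress} and the Cauchy--Schwarz inequality,
\[
\frac{\sqrt n}2\ln\frac{35}{32}
\le\sum_{m,j}\mathbb E_z\sqrt{3(\ln2)\,|\chi_m^{jz}-\chi_{m-1}^{jz}|\,\kappa_{m^*}^{jz}}
\le\sqrt{3(\ln2)\cdot2E\cdot2kE}\,.
\]
The assertion follows because $48\ln2/\ln^2(35/32)<4200$.
\end{proof}

\begin{corollary}\label{cr:poly}
Among bipartite unitaries of Schmidt rank $r$, the worst-case value of each of the following costs of exact implementation is $\Omega(r^{1/3})$ and $O(\sqrt r\log r)$:\\
(i) the number of ebits plus the number of classical bits;\\
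(ii) the number of qubits exchanged, with no prior entanglement.\\
Moreover, the number of factors in Theorem \ref{thm:main} (i) cannot be reduced below $\Omega(r^{1/3}/\log^{2/3}r)$.
\end{corollary}
\begin{proof}
The upper bounds come from \eqref{eq:product}. For the lower bounds apply Theorem \ref{thm:lower} with $n=r-1$. A protocol that sends at most $c$ classical bits can be arranged in at most $c$ rounds. An exchange of $q$ qubits can be simulated by teleportation with $E=q$ and $k\le q$. A controlled unitary with $m$ terms can be implemented with $\log_2m$ ebits and two rounds \cite{ygc10}. So a product of $h$ such gates with $m=2r+4$ gives $E=h\log_2(2r+4)$ and $k\le2h$.
\end{proof}

\section{Conclusions}\label{sec:con}

We have shown that the Schmidt rank alone bounds the complexity of a bipartite unitary. With local ancillas, a unitary of Schmidt rank $r$ is a product of $O(\sqrt r)$ controlled unitaries with $O(r)$ terms, and its entanglement cost is $O(\sqrt r\log r)$. The worst-case total of ebits and classical bits grows as a power of $r$. For Schmidt rank three, the worst-case entanglement cost is greater than $\log_23$ and at most five.

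Several gaps remain. We have not determined the optimal constant for rank three, and the proof of Theorem \ref{thm:log3} gives no numerical value for the excess over $\log_23$. The exponents $1/3$ and $1/2$ in Corollary \ref{cr:poly} do not match. Theorem \ref{thm:lower} weakens as the number of rounds grows, so it leaves open whether $E_c$ alone can be polylogarithmic in $r$. Finally, $U_n$ is not diagonal, and our lower bound does not decide the log-rank conjecture for Boolean functions.

\end{document}
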